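\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\conv}{conv}
\def\RR{\mathbb{R}}
\def\EE{\mathbb{E}}

\title{Counting islands in random point sets with a single prism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A \emph{$k$-island} in a finite set $S\subseteq\RR^d$ is a $k$-element subset of $S$ whose convex hull contains no further point of $S$.
Balko, Scheucher, and Valtr proved that, for fixed $d\ge2$ and $k\ge d+1$, a set of $n$ independent uniform points from a convex body in $\RR^d$ has $O(n^d)$ $k$-islands in expectation.

We give a short elementary proof of this theorem.
It yields the upper bound $(2^{d-1}d!)^{k-d}\binom{n}{d}$, which implies their explicit bounds on islands, holes, and empty simplices for all admissible values of $d$, $k$, and $n$.
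\end{abstract}

\section{Introduction}

Let $d\ge 2$ and let $S$ be a finite set of points in $\RR^d$ in \emph{general position}, meaning that any $d+1$ or fewer of its points are affinely independent.
A $k$-element subset $I$ of $S$ is a \emph{$k$-island} in $S$ if no point of $S\setminus I$ belongs to the convex hull $\conv(I)$.
If, in addition, all points of $I$ are vertices of $\conv(I)$, then $I$ is a \emph{$k$-hole}.
The $(d+1)$-holes are known as \emph{empty simplices}.

The study of holes goes back to a question of Erd\H{o}s~\cite{Erd78}.
Large planar sets always have $5$-holes~\cite{Har78} and $6$-holes~\cite{Ger08,Nic07}, but they need not have $7$-holes~\cite{Hor83}.
Islands cannot be avoided in this way: for fixed $k\ge d+1$, any $n$ points in general position in $\RR^d$ determine $\Omega(n^d)$ $k$-islands~\cite{BSV22}.

Random sets show that this order of magnitude is the right one.
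Let $K\subseteq\RR^d$ be a \emph{convex body}, that is, a compact convex set with interior points, and assume $\lambda_d(K)=1$, where $\lambda_j$ denotes the $j$-dimensional volume.
For $n$ independent uniform points from $K$, we write $EI^K_{d,k}(n)$ and $EH^K_{d,k}(n)$ for the expected numbers of $k$-islands and $k$-holes, respectively.
B\'ar\'any and F\"uredi~\cite{BF87} proved $EH^K_{d,d+1}(n)=O(n^d)$.
In the plane, Valtr~\cite{Val95} obtained $EH^K_{2,3}(n)\le4\binom n2$, and Fabila-Monroy, Huemer, and Mitsche~\cite{FHM15} obtained a quadratic bound on $EH^K_{2,4}(n)$.

The general case was settled by Balko, Scheucher, and Valtr~\cite{BSV22}.
For $n\ge k\ge d+1$, put
\[
B_{d,k}(n)=2^{d-1}\cdot\left(2d^{2d-1}\binom{k}{\lfloor d/2\rfloor}\right)^{k-d-1}\cdot\frac{n(n-1)\cdots(n-k+2)}{(n-k+1)^{k-d-1}}.
\]
Their main theorem~\cite[Theorem~1]{BSV22} is the inequality
\begin{equation}
\label{eq-islands}
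EI^K_{d,k}(n)\le (k-d)\cdot B_{d,k}(n),
\end{equation}
and for holes they sharpened it~\cite[Theorem~2]{BSV22} to
\begin{equation}
\label{eq-holes}
EH^K_{d,k}(n)\le \frac{B_{d,k}(n)}{(k-d-1)!}.
\end{equation}
Both bounds are in $O(n^d)$ for fixed $d$ and $k$.
The same authors later proved a lower bound of order $n^d$ on $EH^K_{d,k}(n)$~\cite{BSV23}.

The proof of~\eqref{eq-islands} in~\cite{BSV22}, which is the only earlier proof we know of, orders the points of an island by five rules and distinguishes cases by the number of points inside its largest simplex.
It then adds the outer points one at a time.
Each step requires a conditional probability, which is estimated using cones over the facets of the current convex hull and the Upper Bound Theorem for polytopes.

In this paper, we replace all these steps by one geometric observation and one union bound.

\section{Our results}
\label{sec-results}

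We prove the following estimate.

\begin{theorem}
\label{thm-main}
For all integers $d\ge2$ and $n\ge k\ge d+1$ and for every convex body $K\subseteq\RR^d$ with $\lambda_d(K)=1$,
\[
EI^K_{d,k}(n)\le\left(2^{d-1}\,d!\right)^{k-d}\binom{n}{d}.
\]
\end{theorem}

Although Theorem~\ref{thm-main} counts all islands, its bound never exceeds even the bound~\eqref{eq-holes} for holes.
No separate argument for holes is therefore needed.

\begin{corollary}
\label{cor-BSV}
Under the assumptions of Theorem~\ref{thm-main},
\[
EH^K_{d,k}(n)\le EI^K_{d,k}(n)\le\frac{B_{d,k}(n)}{(k-d-1)!}.
\]
In particular, both~\eqref{eq-islands} and~\eqref{eq-holes} hold.
\end{corollary}

For fixed $d$, the leading constant in~\eqref{eq-islands} grows as $k^{\Theta(k)}$, while the one in Theorem~\ref{thm-main} is exponential in $k$.
For $k=d+1$, Theorem~\ref{thm-main} is exactly the bound $2^{d-1}d!\binom nd$ on empty simplices from~\cite[Corollary~3]{BSV22}, which is asymptotically sharp in the plane by a result of Reitzner and Temesvari~\cite{RT24}.
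For $d=2$ and $k=4$, it gives fewer than $8n^2$ $4$-islands in expectation.
This also covers the refined estimate $EH^K_{2,4}(n)\le12n^2+o(n^2)$ from~\cite{BSV22}; the exact leading constant for $4$-holes is $10-2\pi^2/3$~\cite{BSV23}.

Some ingredients of our proof have appeared before.
Balko, Scheucher, and Valtr~\cite{BSV22} confine one vertex of a simplex to a box erected over the opposite facet, and for $k=d+1$ our argument is a variant of theirs.
They also use a $d$-simplex of maximum volume to locate the remaining points.
That a simplex of maximum volume gives coordinates in $[-1,1]$ is the classical idea behind Auerbach's lemma.
Estimates of the kind given in Lemma~\ref{lem-smallVolume} below are also used for Heilbronn-type problems; see Lefmann~\cite{Lef06}.
The simplification here comes from confining \emph{all} points of an island at once to a prism that depends only on $d$ of the points and on a bound for the volume of the island.

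\section{Proofs of Theorem~\ref{thm-main} and Corollary~\ref{cor-BSV}}
\label{sec-proof}

Throughout this section, we set $c=2^{d-1}d!$.
Let $p_1,\dots,p_n$ be independent uniform points from $K$.
Almost surely they are in general position, and we assume that this is the case.
Let
\[
V=\lambda_d(\conv(\{p_1,\dots,p_k\})).
\]

The plan is as follows.
If $V\le t$, then some $d$ of the points $p_1,\dots,p_k$ determine a prism of volume at most $ct$ that contains the other $k-d$ (Lemma~\ref{lem-prism}).
Hence $V\le t$ has probability $O(t^{k-d})$ (Lemma~\ref{lem-smallVolume}).
Since the remaining $n-k$ points are likely to miss the convex hull only if $V=O(1/n)$, the points $p_1,\dots,p_k$ form an island with probability $O(n^{d-k})$.

We begin with the prism.
Let $F=\{q_1,\dots,q_d\}$ be a set of $d$ affinely independent points in $\RR^d$, let $H$ be the hyperplane through them, and let $A=\lambda_{d-1}(\conv(F))$.
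For $x\in\RR^d$, let $h(x)$ be the distance from $x$ to $H$, and write the orthogonal projection of $x$ onto $H$ as $\sum_{i=1}^d\alpha_i(x)q_i$ with $\sum_{i=1}^d\alpha_i(x)=1$.
For $t\ge0$, we define
\[
P(F,t)=\left\{x\in\RR^d\colon\ |\alpha_1(x)|,\dots,|\alpha_d(x)|\le1\ \text{ and }\ h(x)\le dt/A\right\}.
\]
For example, if $d=2$, then $P(F,t)$ is the rectangle of area $4t$ with midline $q_1q_2$.

\begin{lemma}
\label{lem-prism}
The prism $P(F,t)$ has the following two properties.
\begin{enumerate}[label=(\roman*)]
\item\label{item-volume} Its volume is at most $ct$.
\item\label{item-contains} Let $Q\subseteq\RR^d$ be a finite set in general position with $\lambda_d(\conv(Q))\le t$.
If $F$ maximizes $\lambda_{d-1}(\conv(F))$ among the $d$-element subsets of $Q$, then $Q\subseteq P(F,t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~\ref{item-volume}, use $\alpha_1,\dots,\alpha_{d-1}$ as affine coordinates on $H$.
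In these coordinates, $\conv(F)$ is the standard simplex, of volume $1/(d-1)!$.
The base $P(F,t)\cap H$ lies in the half of the cube $[-1,1]^{d-1}$ where $\alpha_1+\dots+\alpha_{d-1}\ge0$, because this sum equals $1-\alpha_d$.
That half has volume $2^{d-2}$, so the true volume of the base is at most $2^{d-2}(d-1)!\,A$.
Multiplying by the height $2dt/A$ gives $ct$.

For~\ref{item-contains}, let $x\in Q$.
The set $\conv(F\cup\{x\})$ has volume $A\,h(x)/d$ and lies in $\conv(Q)$, so $h(x)\le dt/A$.
Next, replace the vertex $q_i$ of $\conv(F)$ by $x$.
By the choice of $F$, the resulting simplex has $(d-1)$-dimensional volume at most $A$.
Its orthogonal projection onto $H$ has volume $|\alpha_i(x)|\,A$.
Orthogonal projections do not increase volume, and so $|\alpha_i(x)|\le1$.
\end{proof}

\begin{lemma}
\label{lem-smallVolume}
For every $t\ge0$, we have $\Pr[V\le t]\le\binom kd(ct)^{k-d}$.
\end{lemma}

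\begin{proof}
For a $d$-element set $J\subseteq\{1,\dots,k\}$, let $E_J$ be the event that the prism $P(\{p_j\colon j\in J\},t)$ contains $p_i$ for all $i\in\{1,\dots,k\}\setminus J$.
By Lemma~\ref{lem-prism}\ref{item-contains}, if $V\le t$, then at least one of the $\binom kd$ events $E_J$ occurs.
Given the points $p_j$ with $j\in J$, the prism is fixed, and the other $k-d$ points are independent and uniform in $K$.
Thus $\Pr[E_J]\le(ct)^{k-d}$ by Lemma~\ref{lem-prism}\ref{item-volume}, and the union bound completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
As $K$ is convex, it contains $\conv(\{p_1,\dots,p_k\})$.
Hence, given $p_1,\dots,p_k$, these points form an island with probability $(1-V)^{n-k}$.

Take numbers $u_{d+1},\dots,u_n$ uniformly from $[0,1]$, independently of each other and of the points.
Let $U=\min\{u_{k+1},\dots,u_n\}$, with $U=1$ if $n=k$.
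Then
\[
\EE\left[(1-V)^{n-k}\right]=\Pr[V\le U]\le\binom kd\,c^{k-d}\,\EE\left[U^{k-d}\right],
\]
where the equality follows by conditioning on $V$, and the inequality by conditioning on $U$ and applying Lemma~\ref{lem-smallVolume}.
Now $\EE[U^{k-d}]$ is the probability that $u_{d+1},\dots,u_k$ are all at most $U$, that is, that they are the $k-d$ smallest of the $n-d$ numbers.
By symmetry, this probability is $1/\binom{n-d}{k-d}$.
Summing over all $k$-element subsets of the $n$ points, we get
\[
EI^K_{d,k}(n)=\binom nk\,\EE\left[(1-V)^{n-k}\right]\le c^{k-d}\,\frac{\binom nk\binom kd}{\binom{n-d}{k-d}}=c^{k-d}\binom nd.\qedhere
\]
\end{proof}

It remains to compare the constants.

\begin{proof}[Proof of Corollary~\ref{cor-BSV}]
The first inequality holds because holes are islands.
For the second, let $m=k-d-1\ge0$.
The bound in Theorem~\ref{thm-main} equals
\[
2^{d-1}\cdot c^m\cdot n(n-1)\cdots(n-d+1).
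\]
We have $c\le d^{d-1}d^d=d^{2d-1}$ and $m!\le k^m$.
Moreover, $k\le\binom{k}{\lfloor d/2\rfloor}$, since $1\le\lfloor d/2\rfloor\le k-1$.
Therefore
\[
c^m\le\frac{1}{m!}\left(2d^{2d-1}\binom{k}{\lfloor d/2\rfloor}\right)^{m}.
\]
The product $n(n-1)\cdots(n-k+2)$ has $d+m$ factors, each larger than $n-k+1$, and so
\[
n(n-1)\cdots(n-d+1)\le\frac{n(n-1)\cdots(n-k+2)}{(n-k+1)^m}.
\]
The last two inequalities together give $EI^K_{d,k}(n)\le B_{d,k}(n)/m!$.
\end{proof}

\end{document}
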